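\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\BUC}{\mathrm{BUC}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sharp regularity by time reversal]{Sharp regularity for convex
Hamilton-Jacobi equations by time reversal, with applications to pathwise
solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the sharp regularizing effect and the sharp propagation
of regularity found by Lions and Souganidis for uniformly convex
Hamilton-Jacobi equations. The first estimate comes from a single test
function. The second is the first one read backward in time, and the reversal
is allowed because the maximizer in the Lax-Oleinik formula is unique. Neither
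the equation nor the data are regularized, and in higher dimensions the
$C^{1,1}$ hypothesis on the data is weakened to $C^1$. We then derive the
intermittent regularity and the long time behavior of pathwise solutions.
\end{abstract}

\maketitle

\noindent{\bf AMS Class. Numbers:} 35F21, 35D40, 60H15.

\section{Introduction}

\subsection*{The setting and the results}
This note concerns second-order bounds for viscosity solutions of
\begin{equation}\label{hj}
u_t=\pm H(Du)\quad\text{in }\R^d\times(0,\infty),
\end{equation}
under the assumption that, for some $0<\theta\le\Theta$,
\begin{equation}\label{uc}
H\in C^2(\R^d)\quad\text{and}\quad \theta I\le D^2H\le\Theta I.
\end{equation}
It also treats their consequences for the pathwise equation
\begin{equation}\label{shj}
du=H(Du)\cdot d\zeta\quad\text{in }\R^d\times(0,\infty),
\end{equation}
where $\zeta:[0,\infty)\to\R$ is continuous and $\zeta(0)=0$. The results are
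due to Lions and Souganidis \cite{LS}, apart from the refinements pointed out
below. Our purpose is to prove them more simply.

Solutions are always bounded and uniformly continuous ($\BUC$) on
$\R^d\times[0,T]$ for each $T$. We write $u(t)=u(\cdot,t)$ and $u_0=u(0)$. For
$\phi\in C^2$, let
\[
\W[\phi]:=F(D\phi)\,D^2\phi\,F(D\phi),\qquad\text{where }F:=\sqrt{D^2H}.
\]
For continuous $f$, bounds on $\W[f]$ have their viscosity meaning. Thus
$\W[f]\ge-C$ (resp.\ $\W[f]\le C$) says that $\W[\phi](x)\ge-CI$ (resp.\
$\W[\phi](x)\le CI$) whenever $\phi\in C^2$ and $f-\phi$ has a local maximum
(resp.\ minimum) at $x$. We put $1/0=\infty$, and an infinite bound imposes no
condition.

The main result of \cite{LS} consists of two sharp estimates. One is the
regularizing effect \cite[Theorem 1.1]{LS}.

\begin{theorem}\label{reg}
Assume \eqref{uc}, let $u$ solve $u_t=H(Du)$ (resp.\ $u_t=-H(Du)$), and let
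$C\in(0,\infty]$. If $\W[u_0]\ge-C$ (resp.\ $\W[u_0]\le C$), then, for every
$t>0$,
\[
\W[u(t)]\ge-\frac{C}{1+Ct}\qquad
\Big(\text{resp. }\ \W[u(t)]\le\frac{C}{1+Ct}\Big).
\]
For $C=\infty$ the fraction is read as $1/t$.
\end{theorem}

The other is the propagation of the opposite bound. The following statement
contains both \cite[Theorem 1.2]{LS} and \cite[Theorem 1.3]{LS}. The latter
asks for $u_0\in C^{1,1}$ in case (c).

\begin{theorem}\label{prop}
Assume \eqref{uc}, let $u$ solve $u_t=H(Du)$ (resp.\ $u_t=-H(Du)$), and let
$C\in(0,\infty)$. Suppose that
\[
\text{\rm(a) } d=1,\qquad\text{or}\qquad
\text{\rm(b) } H\text{ is quadratic},\qquad\text{or}\qquad
\text{\rm(c) } u_0\in C^1(\R^d).
\]
If $\W[u_0]\le C$ (resp.\ $\W[u_0]\ge-C$), then, for every $t>0$,
\[
\W[u(t)]\le\frac{C}{(1-Ct)_+}\qquad
\Big(\text{resp. }\ \W[u(t)]\ge-\frac{C}{(1-Ct)_+}\Big).
\]
\end{theorem}

Some restriction like (a)--(c) is needed, by \cite[Theorem 1.4]{LS}. We do not
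revisit that counterexample.

In \cite{LS} each case has its own method. Theorem~\ref{reg} uses the
semiconvexity estimates of Lasry and Lions \cite{LL}, a perturbation to points
of differentiability, and second differences. In case (a), $H$ is smoothed, the
term $\ep H''(u_x)u_{xx}$ is added to the equation, and the maximum principle
is applied after a computation involving four derivatives of $H$. Case (b) goes
back to \cite{LL}. Case (c) uses characteristics, a matrix Riccati equation and
a mollification of $u_0$. In one dimension the corresponding bounds for
conservation laws were obtained by Hoel, Karlsen, Risebro and Storr{\o}sten
\cite{HKRS} with generalized characteristics.

Our proof of Theorem~\ref{reg} keeps from \cite{LS} the idea of sharing a
displacement between the datum and the kernel of the Lax-Oleinik formula. We
apply it to the test function, so that no information on the regularity of $u$
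is needed. The main simplification is that Theorem~\ref{prop} then requires no
new estimate. Its hypothesis forces the Lax-Oleinik maximizer to be unique for
$t<1/C$. The solution is therefore classical and can be run backward from any
time $T<1/C$. Theorem~\ref{reg}, applied to the backward solution, gives the
bound $1/(T-t)$, which tends to $C/(1-Ct)$ as $T\to1/C$.

The relation between uniqueness of maximizers, $C^1$ regularity and
reversibility is classical; see Barron, Cannarsa, Jensen and Sinestrari
\cite{BCJS}, Cannarsa and Sinestrari \cite{CS} and Fathi \cite{F}. It was used
for short times by Bernard \cite{B}, and for small semiconcavity constants by
Ancona, Cannarsa and Nguyen \cite{ACN}. In cases (a) and (b), Esteve and Zuazua
\cite{EZ} showed that one-sided bounds on $\W$ characterize the Lipschitz
functions reachable by \eqref{hj} in a given time. What we add is the
observation that reversibility up to the exact time $1/C$ can be read off the
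viscosity inequality in all three cases, and that it yields the sharp constant.

We turn to \eqref{shj}, and set $M(t):=\max_{[0,t]}\zeta$ and
$m(t):=\min_{[0,t]}\zeta$. The two estimates combine into
\cite[Theorem 1.5]{LS}.

\begin{theorem}\label{inter}
Assume \eqref{uc}, and that $d=1$ or $H$ is quadratic. Every solution of
\eqref{shj} satisfies, for all $t>0$,
\begin{equation}\label{twosided}
-\frac1{\zeta(t)-m(t)}\le\W[u(t)]\le\frac1{M(t)-\zeta(t)}.
\end{equation}
\end{theorem}

In particular, $u(t)\in C^{1,1}$ unless $\zeta(t)\in\{m(t),M(t)\}$. For a
Brownian path these exceptional times form, almost surely, a set of Hausdorff
dimension $1/2$ (see \cite{MP}). We deduce Theorem~\ref{inter} by the same
induction as in \cite{LS}, which was introduced for $H(p)=|p|^2/2$ by Gassiat
and Gess \cite{GG}.

In every dimension there is a Lipschitz bound. Here $\|\cdot\|$ is the
$L^\infty$ norm and $\osc f:=\sup f-\inf f$.

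\begin{theorem}\label{lip}
Assume \eqref{uc}. If $u$ solves \eqref{shj} and $M(t)>m(t)$, then
\begin{equation}\label{lipest}
\|Du(t)\|\le\sqrt{\frac{2\osc u(t)}{\theta\,(M(t)-m(t))}}.
\end{equation}
\end{theorem}

In \cite[Theorem 1.6]{LS} this is stated with $\|u(t)\|$ in place of
$\osc u(t)$. That form follows from \eqref{lipest} when $u(t)$ does not change
sign, but in general its constant $2$ must be replaced by $4$. Indeed, for
$d=1$, $H(p)=p^2/2$ and $\zeta(t)=t$, the solution
$u=\max\{1-x^2/(2+2t),\,-1\}$ has $\|u(t)\|=1$ and $\|Du(t)\|^2=4/(1+t)$.

The last result, which covers \cite[Theorems 1.8 and 1.9]{LS}, only requires
that
\begin{equation}\label{cv}
H:\R^d\to\R\text{ is convex}\quad\text{and}\quad H(p)>H(0)=0\ \text{ for }p\ne0.
\end{equation}

\begin{theorem}\label{long}
Assume \eqref{cv}, and let $u$ be a space periodic solution of \eqref{shj}. If
$M-m$ is unbounded, then $u(t)$ converges uniformly to a constant $u_\infty$ as
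$t\to\infty$. This applies to almost every Brownian path, and in that case
$u_\infty$ is not deterministic unless $u_0$ is constant.
\end{theorem}

The last two theorems rest on a cancellation property due to Gassiat, Gess,
Lions and Souganidis \cite{GGLS1}, who later used it to study the long time
behavior of more general equations \cite{GGLS2}. We prove the little that we
need of it, and use neither the skeleton of the path nor an approximation
of $H$.

\subsection*{Organization of the paper}
Section~2 contains the proofs of Theorems~\ref{reg} and~\ref{prop}. Section~3
recalls how pathwise solutions are constructed and proves the cancellation
property. Theorems~\ref{inter} and~\ref{lip} are proved in Section~4, and
Theorem~\ref{long} in Section~5.

\section{The two estimates for \eqref{hj}}

Let $H$ be convex, let $L$ be its convex conjugate, and set
$c_t(x,y):=tL((y-x)/t)$. We take for granted that the initial value problems
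for \eqref{hj} have unique $\BUC$ viscosity solutions on each bounded time
interval, and that these are given by the Lax-Oleinik semigroups
\begin{equation}\label{lo}
S^+(t)f(x)=\sup_y\,[f(y)-c_t(x,y)],\qquad
S^-(t)f(y)=\inf_x\,[f(x)+c_t(x,y)];
\end{equation}
see \cite{CL,L,BE}. The reflection $f\mapsto-f(-\,\cdot)$ exchanges $S^+$ with
$S^-$ and changes the sign of $\W$. Hence it suffices to treat $u_t=H(Du)$.

In the rest of this section \eqref{uc} holds. Then $L$ is $C^2$ and
superlinear, so the supremum in \eqref{lo} is attained, and
\begin{equation}\label{dual}
D^2L(q)=A(DL(q)),\qquad\text{where }A:=(D^2H)^{-1}=F^{-2}.
\end{equation}

\begin{proof}[The proof of Theorem~\ref{reg}]
Let $u(t)-\phi$ have a local maximum at $x_0$, and let $y_0$ be a maximizer in
\eqref{lo} for $u(x_0,t)$. Put $q=(y_0-x_0)/t$ and $p=DL(q)$. The function
\begin{equation}\label{joint}
(x,y)\mapsto u_0(y)-c_t(x,y)-\phi(x)
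\end{equation}
has a local maximum at $(x_0,y_0)$. Varying $x$ alone gives $D\phi(x_0)=p$ and
$D^2\phi(x_0)\ge-A(p)/t$. This is the claim for $C=\infty$.

For $C<\infty$, let $\lambda=1+Ct$ and restrict \eqref{joint} to
$x=x_0+\lambda(y-y_0)$. We find that $u_0-\psi$ has a local maximum at $y_0$,
where
\[
\psi(y):=\phi\big(x_0+\lambda(y-y_0)\big)+tL\big(q-C(y-y_0)\big).
\]
Since $D\psi(y_0)=\lambda p-Ctp=p$, the hypothesis and \eqref{dual} give
\[
-CI\le\W[\psi](y_0)=\lambda^2\,\W[\phi](x_0)+C^2t\,I,
\]
that is, $\W[\phi](x_0)\ge-(C/\lambda)I$.
\end{proof}

In cases (b) and (c) we use the standard viscosity criterion for concavity
\cite{ALL}. We include its proof.

\begin{lemma}\label{conc}
Let $g$ be continuous on an open convex set, and let $\kappa\in\R$. Suppose
that $D^2\phi(y)\le\kappa I$ whenever $\phi\in C^2$ and $g-\phi$ has a local
minimum at $y$. Then $g-\kappa|\cdot|^2/2$ is concave.
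\end{lemma}

\begin{proof}
We may take $\kappa=0$. If $g$ is not concave, then, after a rigid motion and
the subtraction of an affine function, $g(0)<\min\{g(ae_1),g(be_1)\}$ for some
$a<0<b$. Write $y=(y_1,y')$ and $\phi(y)=\ep y_1^2-K|y'|^2$. For small $\ep>0$
and then large $K$, we have $g-\phi>g(0)$ on the boundary of
$[a,b]\times\{|y'|\le\ep\}$. So $g-\phi$ has an interior minimum, although
$\phi_{y_1y_1}>0$.
\end{proof}

\begin{lemma}\label{uniq}
Assume $\W[u_0]\le C$ and one of {\rm(a), (b), (c)}. For $x\in\R^d$ and
$0<t<1/C$, the function $g:=u_0-c_t(x,\cdot)$ has exactly one maximizer.
\end{lemma}

\begin{proof}
Write $c=c_t(x,\cdot)$, so that $D^2c=A(Dc)/t$. If $g-\phi$ has a local minimum
at $y$, then $\phi+c$ is a test function for $u_0$. Hence, at $y$,
\begin{equation}\label{key}
D^2\phi\le C\,A(D\phi+Dc)-\tfrac1t\,A(Dc).
\end{equation}

(a) Between two maximizers $g$ would have a local minimum. There \eqref{key}
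with $\phi=0$ gives $C\ge1/t$, which is false.

(b) Here $A$ is constant, so the right side of \eqref{key} is a constant
negative definite matrix. By Lemma~\ref{conc}, $g$ is strictly concave.

(c) Here $D\phi+Dc=Du_0$ at $y$, so the right side of \eqref{key} is the value
at $y$ of the continuous matrix field $B:=CA(Du_0)-A(Dc)/t$. We have
$B\le(C/\theta)I$ everywhere. At a critical point $z$ of $g$ we have $Du_0=Dc$,
so $B(z)$ is negative definite, and $B\le-\delta_zI$ on an open ball $U_z$
centered at $z$, for some $\delta_z>0$. By Lemma~\ref{conc},
\begin{align}
(Dg(y)-Dg(y'))\cdot(y-y')&\le(C/\theta)\,|y-y'|^2
  &&\text{for }y,y'\in\R^d,\label{osl}\\
Dg(y)\cdot(y-z)&\le-\delta_z|y-z|^2
  &&\text{for }y\in U_z.\label{sink}
\end{align}
We finish with a classical argument, a form of the finite dimensional mountain
pass principle. Consider $\dot y=Dg(y)$. Along a solution $g$ is nondecreasing,
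and $g\to-\infty$ at infinity, so solutions are bounded and exist for all
positive times. By \eqref{osl} and Gronwall's inequality they are unique and
depend continuously on the starting point. Since
$\int_0^\infty|Dg(y(s))|^2\,ds\le\max g-g(y(0))$, each solution accumulates at
a critical point $z$. By \eqref{sink}, a solution converges to $z$ if and only
if it enters $U_z$. The basins of attraction of the critical points are
therefore nonempty disjoint open sets which cover $\R^d$. As $\R^d$ is
connected, $g$ has only one critical point.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{prop}]
There is nothing to prove for $t\ge1/C$. For $w=(x,t)\in\R^d\times(0,1/C)$,
write $c(w,y)=c_t(x,y)$ and let $y(w)$ be the maximizer given by
Lemma~\ref{uniq}. It is locally bounded, and limits of maximizers are
maximizers, so it is continuous in $w$. By \eqref{lo},
\[
c(w,y(w))-c(w',y(w))\le u(w')-u(w)\le c(w,y(w'))-c(w',y(w')).
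\]
Hence $u$ is $C^1$ in $\R^d\times(0,1/C)$, with gradient $-D_wc(w,y(w))$, and
it satisfies the equation there in the classical sense.

Let $0<t<T<1/C$. The function $v(s):=u(T-s)$ is a classical solution, and thus
a viscosity solution, of $v_s=-H(Dv)$ for $0<s<T$. By uniqueness,
\[
u(t)=S^-(T-t)\,u(T).
\]
Theorem~\ref{reg}, with no assumption on the datum $u(T)$, gives
$\W[u(t)]\le1/(T-t)$. It remains to let $T\to1/C$.
\end{proof}

\section{Pathwise solutions}

In this section $H$ is only assumed to be convex. If $\zeta$ is piecewise
linear, the solution of \eqref{shj} is obtained by applying $S^+(h)$ across
each linear piece on which $\zeta$ rises by $h$, and $S^-(h)$ across each one
on which it falls by $h$. For continuous $\zeta$ and $u_0\in\BUC(\R^d)$, the
pathwise solution is the uniform limit on $\R^d\times[0,T]$ of the solutions
with datum $u_0$ driven by any piecewise linear paths converging uniformly to
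$\zeta$ on $[0,T]$; see \cite{LS98,S} and \cite[Section 2]{GGLS1}. This may be
taken as the definition, and it is all that we use from the theory.

The operators $S^\pm(h)$ preserve order, and commute with translations and with
the addition of constants. Thus they are contractions for $\|\cdot\|$, and
$\|u(\cdot+z,t)-u(\cdot,t)\|$ is nonincreasing in $t$ for each $z$. If
$H(0)=0$, they also fix the constants, so that
\begin{equation}\label{range}
\inf f\le S^\pm(h)f\le\sup f.
\end{equation}
In that case $\sup u(t)$ is nonincreasing and $\inf u(t)$ is nondecreasing.
Finally, $S^-(h)f(y)-c_h(x,y)\le f(x)$ for all $x$ and $y$, that is,
\begin{equation}\label{cancel}
S^+(h)S^-(h)f\le f.
\end{equation}

The following lemma is a form of the cancellation property of \cite{GGLS1}.

\begin{lemma}\label{mono}
Let $u$ solve \eqref{shj}, with $a\le\zeta\le b$ on $[0,T]$. Then, on $[0,T]$,
\begin{align*}
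s&\mapsto S^+(b-\zeta(s))\,u(s)\quad\text{is nonincreasing,}\\
s&\mapsto S^-(\zeta(s)-a)\,u(s)\quad\text{is nondecreasing.}
\end{align*}
If, moreover, $\zeta(\sigma)=a$ and $\zeta(\tau)=b$ for some
$0\le\sigma<\tau\le T$, then
\begin{equation}\label{swing}
u(\tau)=S^+(b-a)\,u(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
To compare two times, we may replace $\zeta$ by piecewise linear interpolants
having these times among their nodes. Where $\zeta$ rises, the first map is
constant by the semigroup property. If $\zeta$ falls linearly by $h$ from time
$s$ to time $s'$, the value of this map at $s'$ is
\[
S^+(b-\zeta(s))\,S^+(h)S^-(h)\,u(s)\le S^+(b-\zeta(s))\,u(s).
\]
The second map is handled by reflection. For the last claim, the two
monotonicity properties give $u(\tau)\le S^+(b-a)u(\sigma)$ and
$u(\sigma)\le S^-(b-a)u(\tau)$. Apply $S^+(b-a)$ to the second inequality and
use \eqref{cancel}.
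\end{proof}

\section{The intermittent estimates}

\begin{proof}[The proof of Theorem~\ref{inter}]
Let $\alpha=\zeta-m$ and $\beta=M-\zeta$. The claim is that
$-1/\alpha\le\W[u]\le1/\beta$, and it is void at time $0$. Suppose first that
$\zeta$ is piecewise linear. When $\zeta$ rises by $h$, the pair
$(\alpha,\beta)$ becomes $(\alpha+h,(\beta-h)_+)$ and $u$ is acted on by
$S^+(h)$. The lower bound persists by Theorem~\ref{reg} with $C=1/\alpha$. The
upper bound persists by Theorem~\ref{prop} with $C=1/\beta$, or remains void if
$\beta=0$. A falling piece is symmetric, so \eqref{twosided} follows by
induction.

For a continuous path, take piecewise linear approximations. Then $u(t)$
converges uniformly, and $\alpha(t)$ and $\beta(t)$ converge. Since $F$ is
continuous, the viscosity inequalities pass to the limit.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{lip}]
Subtracting $H(0)\zeta$ from $u$, we may assume that $H(0)=0$. Let $a=m(t)$ and
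$b=M(t)$ be attained at times $\sigma$ and $\tau$ in $[0,t]$, and let $R=b-a$.
After a reflection, which replaces $\zeta$ by $-\zeta$, we may assume that
$\sigma<\tau$. Then $v:=u(\tau)=S^+(R)u(\sigma)$ by \eqref{swing}.

Fix $x$, let $y$ be a maximizer in \eqref{lo} for $v(x)$, and put
$p=DL((y-x)/R)$. Since $D^2L\le I/\theta$,
\[
v(x+z)\ge v(x)+p\cdot z-\frac{|z|^2}{2\theta R}\qquad\text{for all }z\in\R^d.
\]
The choice $z=\theta Rp$ gives $|p|\le K:=(2\osc v/(\theta R))^{1/2}$. Applying
the same inequality along finer and finer subdivisions of a segment, we see
that $v$ is $K$-Lipschitz. Hence so is $u(t)$.

It remains to check that $\osc v\le\osc u(t)$. By \eqref{range} and
Lemma~\ref{mono},
\begin{gather*}
\sup v\le\sup u(\sigma)\le\sup S^-(\zeta(t)-a)u(t)\le\sup u(t),\\
\inf v\ge\inf S^+(b-\zeta(t))u(t)\ge\inf u(t).\qedhere
\end{gather*}
\end{proof}

\section{The behavior for large times}

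\begin{proof}[The proof of Theorem~\ref{long}]
Let $\ell$ be the diameter of a period cell. Fix $\ep>0$, and put $r=\ep/\ell$
and $\delta=\min_{|p|=r}H(p)/r>0$. By \eqref{cv}, $H\ge0$ everywhere and
$H(p)\ge\delta|p|$ for $|p|\ge r$. Therefore $L(q)\le r|q|$ for $|q|\le\delta$.
If $f$ is continuous and has the periods of $u$, every point lies within
distance $\ell$ of a maximum point of $f$. Using that point in \eqref{lo} gives
\begin{equation}\label{flat}
\max f-\ep\le S^+(R)f\le\max f\qquad\text{for all }R\ge R_\ep:=\ell/\delta.
\end{equation}

Choose $T$ with $R:=M(T)-m(T)\ge R_\ep$. Up to a reflection, \eqref{swing}
gives $u(\tau)=S^+(R)u(\sigma)$ for some $\sigma<\tau\le T$, and so
$\osc u(\tau)\le\ep$. The intervals $[\min u(t),\max u(t)]$ are nested and
$\ep$ is arbitrary. Hence they shrink to a point $u_\infty$, which proves the
convergence.

Now let $\zeta$ be a Brownian motion, which is almost surely unbounded. Choose
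$\eta>0$ with $S^-(\eta)u_0\ge u_0-\ep$. With positive probability, $\zeta$
reaches $R_\ep$, at a time $\tau$, before it reaches $-\eta$. On this event
Lemma~\ref{mono} with $a=-\eta$ gives
$S^-(\eta)u_0\le S^-(R_\ep+\eta)u(\tau)$. By \eqref{cancel} and \eqref{flat},
\[
u(\tau)\ge S^+(R_\ep+\eta)S^-(\eta)u_0\ge\max u_0-2\ep.
\]
Thus $u_\infty\ge\max u_0-2\ep$ with positive probability. By reflection,
$u_\infty\le\min u_0+2\ep$ with positive probability. If $u_0$ is not constant,
taking $4\ep<\osc u_0$ shows that $u_\infty$ is not deterministic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity
solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997),
265--288.

\bibitem{ACN} F. Ancona, P. Cannarsa and K. T. Nguyen, Quantitative compactness
estimates for Hamilton-Jacobi equations, arXiv:1403.4556.

\bibitem{BE} M. Bardi and L. C. Evans, On Hopf's formulas for solutions of
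Hamilton-Jacobi equations, \emph{Nonlinear Anal.} 8 (1984), 1373--1381.

\bibitem{BCJS} E. N. Barron, P. Cannarsa, R. Jensen and C. Sinestrari,
Regularity of Hamilton-Jacobi equations when forward is backward,
\emph{Indiana Univ. Math. J.} 48 (1999), 385--409.

\bibitem{B} P. Bernard, Existence of $C^{1,1}$ critical sub-solutions of the
Hamilton-Jacobi equation on compact manifolds, arXiv:math/0512018.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions,
Hamilton-Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of
Hamilton-Jacobi equations, \emph{Trans. Amer. Math. Soc.} 277 (1983), 1--42.

\bibitem{EZ} C. Esteve and E. Zuazua, The inverse problem for Hamilton-Jacobi
equations and semiconcave envelopes, arXiv:2003.06914.

\bibitem{F} A. Fathi, Regularity of $C^1$ solutions of the Hamilton-Jacobi
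equation, \emph{Ann. Fac. Sci. Toulouse Math. (6)} 12 (2003), 479--516.

\bibitem{GG} P. Gassiat and B. Gess, Regularization by noise for stochastic
Hamilton-Jacobi equations, arXiv:1609.07074.

\bibitem{GGLS1} P. Gassiat, B. Gess, P.-L. Lions and P. E. Souganidis, Speed of
propagation for Hamilton-Jacobi equations with multiplicative rough time
dependence and convex Hamiltonians, arXiv:1805.08477.

\bibitem{GGLS2} P. Gassiat, B. Gess, P.-L. Lions and P. E. Souganidis,
Long-time behaviour of stochastic Hamilton-Jacobi equations, arXiv:2211.12099.

\bibitem{HKRS} H. Hoel, K. H. Karlsen, N. H. Risebro and E. B. Storr{\o}sten,
Path-dependent convex conservation laws, arXiv:1711.01841.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, A remark on regularization in Hilbert
spaces, \emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{L} P.-L. Lions, \emph{Generalized solutions of Hamilton-Jacobi
equations}, Research Notes in Mathematics 69, Pitman, 1982.

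\bibitem{LS98} P.-L. Lions and P. E. Souganidis, Fully nonlinear stochastic
partial differential equations: non-smooth equations and applications,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998), 735--741.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, New regularity results and long
time behavior of pathwise (stochastic) Hamilton-Jacobi equations,
arXiv:1909.05672. Statements and theorem numbers refer to the arXiv text.

\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian motion}, Cambridge
University Press, 2010.

\bibitem{S} P. E. Souganidis, Pathwise solutions for fully nonlinear first- and
second-order partial differential equations with multiplicative rough time
dependence, arXiv:1809.01748.

\end{thebibliography}

\end{document}
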